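# Chiral Haldane and chiral large-D phases in modulated frustrated Heisenberg chains of any integer spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antiferromagnetic Heisenberg chains with nearest- and next-nearest-neighbor exchange and a uniform easy-plane single-ion anisotropy are considered. For $S=1$, numerical work has indicated two gapped chiral phases, the chiral Haldane and chiral large-$D$ (LD) phases. Here both are proved to exist, for every integer $S$, on open sets of periodically modulated exchange constants. Both have two ground states, a spectral gap, chiral long-range order (LRO), and exponentially decaying spin correlations. The first has string LRO. In the second, which occurs with period six, the string correlation decays exponentially. The chain with uniform exchange is not covered.

&nbsp;

A classical spin chain with competing exchange orders in a helix. In an easy-plane quantum chain the helix is generally destroyed by fluctuations, but its sense of rotation can survive [1,2]. This sense is measured by the vector chirality

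$$\kappa=\frac1L\sum_l\kappa_l,\qquad \kappa_l=(\vec S_l\times\vec S_{l+1})_z .\tag{1}$$

A chiral phase has $\kappa\ne0$ and no magnetic LRO. It breaks parity and preserves time reversal.

Chiral order need not come with gapless excitations. A gapped chiral phase was found numerically in frustrated $XXZ$ chains with $S=1$ and $2$ [2,3], and approximate field theories predict one for all integer $S$ [4,5]. For the $S=1$ Heisenberg chain with single-ion anisotropy, Hikihara [6] reported two such phases, distinguished by string order. A recent numerical study of that chain lists two chiral phases, an ordinary one and a narrow one with string order [7]. Related phases have been studied in bond-alternating spin-1/2 chains [8] and in boson ladders [9]. I know of no proof of either gapped phase in a Heisenberg chain.

The purpose of this paper is to give such a proof for

$$\mathcal H=\sum_l\sum_{\rho=1,2}J_{l,l+\rho}\,\vec S_l\cdot\vec S_{l+\rho}+D\sum_l(S_l^z)^2,\qquad J_{l,l+\rho}>0,\quad D>0.\tag{2}$$

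This is the Hamiltonian of Ref. [6], except that $S$ is any positive integer and the exchange constants have a period $p$. I set $D=1$. The idea is to tune triangles of spins to a singlet-triplet crossing, so that each carries a chirality doublet. Weak exchange between the triangles then gives an Ising interaction between their chiralities.

The phases are identified by the chiral, string, and spin correlations

$$C_\kappa(l,l')=\langle\kappa_l\kappa_{l'}\rangle,\qquad C_{\rm str}(l,l')=\big\langle S^z_l\,e^{i\pi\sum_{l\le k<l'}S_k^z}\,S^z_{l'}\big\rangle,\qquad C_s^\alpha(l,l')=\langle S_l^\alpha S_{l'}^\alpha\rangle .$$

Here $\langle\cdot\rangle$ is the limit, on rings of length $L\in p\mathbb N$, of the average over the two lowest states. Below, $\gamma$ denotes positive constants independent of $L$.

**Theorem.** *Let $S\ge1$ be an integer. For each of the cases* (H) *and* (LD) *there are a period $p$ and a nonempty open set of positive $p$-periodic couplings, containing reflection-symmetric ones, with the following properties.*

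(a) *On long rings the two lowest levels differ by $O(e^{-\gamma L})$. All other levels lie at least $\gamma$ above them.*

(b) *One has $\langle\cdot\rangle=\frac12(\omega_++\omega_-)$. The states $\omega_\pm$ are $p$-periodic, exponentially clustering, and invariant under time reversal and rotations about $z$. They satisfy $\omega_+(\kappa)=-\omega_-(\kappa)>0$. In particular, $C_\kappa$ has LRO and $C_s^\alpha$ decays exponentially.*

(H) *For a suitable site $l$, $C_{\rm str}(l,l+kp)$ has a positive limit as $k\to\infty$.*

(LD) *The period is $p=6$, and $C_{\rm str}(l,l')=O(e^{-\gamma(l'-l)})$ for all $l<l'$.*

The proof uses three lemmas: a stability result, a rule for eliminating strong bonds, and a calculation for coupled triangles.

Consider a ring of an even number $N$ of finite-dimensional cells, invariant under a shift by two cells. Each cell $x$ has integer spin, with total $z$ component $Q_x$. Call an operator *symmetric* if it commutes with $\sum_xQ_x$, with time reversal $\Theta$, and with the $\pi$ rotation $R$ about the $x$ axis. Suppose each cell has orthonormal vectors $|\pm\rangle$ with $Q_x=0$ that are fixed by $\Theta$ and exchanged by $R$. Let $P_x^\pm$ project on them, and put $P_x^0=1-P_x^+-P_x^-$.

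I call a Hamiltonian $H$ *$\varepsilon$-Ising* if, for some $K>0$,

$$K^{-1}W^\dagger HW=\text{const}+H_0+\sum_x\phi_x,\qquad H_0=\sum_xh_x+\sum_x\big(1-P_x^+P_{x+1}^+-P_x^-P_{x+1}^-\big),\tag{3}$$

where the following conditions hold.

- $W$ consists of two layers of symmetric unitary gates, on even and odd bonds, each within $\varepsilon$ of the identity.
- $h_x\ge0$ is symmetric, acts on cell $x$, and annihilates $|\pm\rangle$.
- $\phi_x$ is Hermitian and symmetric, acts on $B_x=[x-3,x+3]$, and obeys $\pm\phi_x\le\varepsilon\big(1+\sum_{y\in B_x}h_y\big)$.

**Lemma 1.** *If $H$ is $\varepsilon$-Ising with $\varepsilon$ below an absolute constant, the following hold for large $N$.*

(i) *Statement* (a) *holds. If $\mathcal P$ projects on the two lowest states, then $\mathcal P/2$ converges to $\frac12(\omega_++\omega_-)$. The states $\omega_\pm$ are periodic, exchanged by $R$, and invariant under $\Theta$ and $z$ rotations.*

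(ii) *For $\theta\in\{0,\pi\}$ and local operators $A$ near $x$ and $B$ near $x'>x$,*

$$\omega_+\big(A\,e^{i\theta(Q_x+\dots+Q_{x'-1})}B\big)=F_{\theta,x}(A)\,F'_{\theta,x'}(B)+O(e^{-\gamma(x'-x)}).\tag{4}$$

*For $\theta=0$ both functionals equal $\omega_+$. As $\varepsilon\to0$ both tend to the expectation in $|{+}\cdots{+}\rangle$. This convergence is uniform over operators of bounded norm and range, whatever the cell dimension and $\|h_x\|$.*

(iii) $\operatorname{Tr}(\mathcal PWh_xW^\dagger)\le1$.

*Proof.* The argument combines Yarotsky's estimate for relatively bounded perturbations [10] with standard contour methods [11–13]. Conjugation by $W$ changes the operator in (4) only near its ends, and only by $O(\varepsilon)$, because the gates conserve charge. So I may take $H=H_0+\sum\phi_x$.

Fix a large time step $\beta$. Write $e^{-\beta H}=\sum_IT_I$, where $I$ runs over sets of cells and

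$$T_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\exp\Big[-\beta\Big(H_0+\sum_{x\in I'}z_x\phi_x\Big)\Big]\quad\text{at }z_x=1 .$$

Before each step insert the projectors $P^\eta=\prod_xP_x^{\eta_x}$, with labels $\eta_x\in\{+,-,0\}$. Call a bond broken unless its labels are $++$ or $--$. Labels outside $\bar I=\bigcup_{x\in I}B_x$ are conserved during the step. Let $b$ count the broken bonds with both ends outside $\bar I$.

With those labels fixed and $|z_x|\le1/(7\varepsilon)$, the Hermitian part of $H_0+\sum z_x\phi_x$ is at least $b-|I|$. Also, $T_I$ vanishes when any $z_x$ with $x\in I$ is zero. The Schwarz lemma in each variable gives

$$\|T_IP^\eta\|\le(14\varepsilon e^\beta)^{|I|}e^{-\beta b}.$$

Call $x$ bad in this step if $x\in\bar I$ or the bond $(x,x+1)$ is broken. There are at most $b+8|I|$ bad points. Thus each bad point costs a factor $e^{-\beta}$ once $14\varepsilon\le e^{-9\beta}$.

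Surround each bad space-time point by a $3\times3$ square. A contour is a connected component of the union of these squares, together with its data $(I,\eta)$. On each component of the complement the label is constant and equal to $+$ or $-$. Since $P_x^\pm$ have rank one, the weight of a configuration factorizes over contours.

Contour weights are real by $\Theta$, and invariant under $+\leftrightarrow-$ by $R$. A contour with $k$ points has weight at most $2^ke^{-\beta k/9}$ in modulus. The factor $2^k$ is needed only for a contour meeting all $N_\tau\ge N$ time steps of a trace. Cutting it at its thinnest step costs at most $(\text{cell dimension})^{k/N}\le2^k$. At most $C^k$ contours of size $k$ contain a given point, with $C$ absolute.

Call a contour small if its diameter is below $N/3$. By the flip symmetry, the configurations of small contours with a given exterior label form a hard-core polymer gas. I use the Kotecký–Preiss theorem [14] in the following form. Suppose the polymers of size $k$ through any point have total absolute weight at most $\delta^k$, with $\delta$ sufficiently small. Then the logarithm of the partition function is an absolutely convergent sum over clusters, and the clusters of size at least $k$ through a point contribute at most $\delta^{k/2}$.

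In particular, excluding $k$ points changes the partition function by a factor at most $e^k$. Configurations with a large contour therefore have relative weight $O(e^{-\gamma N})$. For $N_\tau=N,2N,3N$ we obtain, with a real constant $f_0$,

$$\operatorname{Tr}e^{-\beta N_\tau H}=2e^{-f_0NN_\tau}\big(1+O(e^{-\gamma N})\big).$$

For the eigenvalues $E_k$ put $y_k=\exp(f_0N^2-\beta NE_k)$. Then

$$\sum_k y_k=2+O(e^{-\gamma N}),\qquad \sum_k y_k(1-y_k)^2=O(e^{-\gamma N}).$$

Hence exactly two $y_k$ are exponentially close to $1$, and the sum of the others is exponentially small. This proves (a). It also shows that the Gibbs state at inverse temperature $\beta N$ is exponentially close to $\mathcal P/2$.

Define $\omega_\pm$ as the limits of the normalized vectors $e^{-\beta NH}|{\pm}\cdots{\pm}\rangle$. They are given by the same expansion with exterior label $\pm$, while the Gibbs state contains both exterior labels with equal weight. This gives (i).

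For (ii), split $A$ and $B$ into $R$-even and $R$-odd parts. Insert the operator at time zero and declare the supports of $A$ and $B$ bad. A contour that encloses an odd operator and reverses the label there acquires a factor $-1$. The string acts trivially on the labels $\pm$. It also acts trivially on a contour that avoids $A$ and $B$ and whose time-zero section lies inside the string, because that contour conserves charge and starts from neutral vectors.

Thus only contours whose bounding rectangle meets an end of the string change weight. Their bounds are unchanged, apart from a constant factor for those carrying $A$ or $B$. Sum explicitly over the latter and apply the cluster expansion to the rest. Terms linking the two ends have size at least proportional to $x'-x$, and the remaining terms factorize. This is (4). All terms with an additional bad point vanish as $\beta\to\infty$, and $\beta$ may be taken large when $\varepsilon$ is small.

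Finally, $H\ge(1-7\varepsilon)\sum h_x-\varepsilon N$, while the two product states give $\operatorname{Tr}\mathcal PH\le2\varepsilon N$. Periodicity yields $\operatorname{Tr}\mathcal Ph_x\le8\varepsilon/(1-7\varepsilon)\le1$. ∎

The *compression* of an operator $O$ to the range of a projector $\pi_0$ is $\pi_0O\pi_0$, and I denote it by an arrow. If a Hermitian $Z$ has zero compression, then $|\langle\psi,Z\psi\rangle|\le2\|Z\|\,\|\psi\|\,\|(1-\pi_0)\psi\|$. Hence, for every $\delta>0$,

$$\pm Z\le\delta+\delta^{-1}\|Z\|^2(1-\pi_0).\tag{5}$$

**Lemma 2.** *Let $V$ be a sum of symmetric terms on neighboring cells. Let $G_x\ge0$ act on cell $x$ and commute with rotations and $\Theta$. Suppose the compression of $V$ to $\bigotimes_x\ker G_x$ is $\varepsilon$-Ising. Then, for any $\delta>0$ and all large $\Lambda$, the Hamiltonian $V+\Lambda\sum G_x$ is $(\varepsilon+\delta)$-Ising with the same $K$ and $|\pm\rangle$.*

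*Proof.* Let $\pi_x$ project on $\ker G_x$. Extend the gates by the identity, so that they commute with every $\pi_x$. Extend other operators by the tensor product $\Phi$ of the maps $O\mapsto O\oplus(\operatorname{tr}O)(1-\pi_x)$, where $\operatorname{tr}$ is the normalized trace. This unital, completely positive map preserves supports, symmetries, and operator inequalities.

Apply $\Phi$ to the decomposition (3) of the compression. This gives a decomposition (3) of $V$ with on-cell terms $\Phi(h_x)$ and perturbations $\Phi(\phi_x)+Z_x$. Here $Z_x$ acts on $B_x$, has zero compression, and is independent of $\Lambda$. For $V+\Lambda\sum G_x$, take $\Phi(h_x)+\Lambda G_x/K$ as the new $h_x$. By (5), $\pm Z_x\le\delta\big(1+\sum_{y\in B_x}\Lambda G_y/K\big)$ for large $\Lambda$. ∎

The building block is a triangle with a middle spin $\vec T$ of size $S$ and two end spins $\vec r_L,\vec r_R$ of size $r\in\{S,S+\frac12\}$. Its Hamiltonian is

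$$\vec T\cdot(\vec r_L+\vec r_R)+j\,\vec r_L\cdot\vec r_R,\qquad j=\frac{S+1}S\ \ (\text{type A}),\qquad j=\frac S{S+1}\ \ (\text{type B}).\tag{6}$$

Let $\ell=S+u$ be the spin of the end pair and $f$ the total spin. Twice the energy is $f(f+1)-(1-j)\ell(\ell+1)$ plus a constant, and it is least at $f=|u|$. Measured from $u=0$, this minimum is as follows.

- For type A it is $(S+1)u(u+1)/S$ when $u\le0$, and positive when $u>0$.
- For type B it is $Su(u-1)/(S+1)$ when $u\ge0$, and positive when $u<0$.

The ground space thus consists of a singlet $s$ with $\ell=S$ and a triplet with $\ell=S-1$ (A) or $\ell=S+1$ (B). Choose $s$ and a Cartesian triplet basis $t_1,t_2,t_3=t$ to be $\Theta$-invariant. Let $\vec M$ be the total spin and $\Pi$ the triplet projector, and put

$$Y^\alpha=i\big(|s\rangle\langle t_\alpha|-|t_\alpha\rangle\langle s|\big),\qquad X=|s\rangle\langle t|+|t\rangle\langle s| .$$

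The Wigner–Eckart theorem and the exchange symmetry of the ends give

$$\vec T\to m\vec M,\qquad\vec r_{L,R}\to\mu\vec M\pm c\vec Y,\qquad\mu=\frac{1-m}2,\qquad m_A=\frac{S+1}2,\quad m_B=-\frac S2,\tag{7}$$

where $c>0$ by a choice of sign.

To find $c$, expand $r_L^zs$ in the triplets with $\ell=S-1,S,S+1$. Its squared norm and the double commutator $[r_L^z,[\vec r_L\cdot\vec r_R,r_L^z]]=-r_L^xr_R^x-r_L^yr_R^y$ give

$$c_A^2+c_B^2=\frac{r(r+1)}3-\frac{S(S+1)}{12},\qquad(S+1)c_B^2-Sc_A^2=\frac{r(r+1)}3-\frac{S(S+1)}6 .$$

Therefore

$$c_A^2=\frac{S[(2r+1)^2-S^2]}{12(2S+1)},\qquad c_B^2=\frac{(S+1)[(2r+1)^2-(S+1)^2]}{12(2S+1)}.\tag{8}$$

Next, $\vec r_L\cdot\vec r_R\to\Delta\,\Pi+\text{const}$, with $\Delta_A=-S$ and $\Delta_B=S+1$. A shift of this coupling therefore produces any desired multiple of $\Pi$. Moreover,

$$(\vec r_L\times\vec r_R)_z=-i[\vec r_L\cdot\vec r_R,r_L^z]\to-c\Delta X .$$

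The commutators of (6) with $r_L^z$ and $r_R^z$ have zero compression. Since $j\Delta=-2m$, this gives

$$(\vec r_L\times\vec T)_z\to-2mcX,\qquad(\vec T\times\vec r_R)_z\to-2mcX.\tag{9}$$

Both chiralities have the value $\pm2|m|c$ in the states $|\pm\rangle=(s\mp\operatorname{sgn}(m)\,t)/\sqrt2$.

For the anisotropy I use the rank-two projection formula [15]. If spins $a$ and $b$ are coupled to spin $f\ge1$, then $(a^z)^2\to\chi(a,b;f)(f^z)^2+\text{const}$, where

$$\chi(a,b;f)=\frac{3\xi(\xi-1)-4a(a+1)f(f+1)}{2f(f+1)(2f-1)(2f+3)},\qquad \xi=f(f+1)+a(a+1)-b(b+1).$$

Up to multiples of $1$ and $\Pi$, it follows that $D_T(T^z)^2+D_r[(r_L^z)^2+(r_R^z)^2]\to q(M^z)^2$. Here $q=D_T\chi(S,\ell;1)+2D_r\chi(r,r;\ell)\chi(\ell,S;1)$, and the last term is absent if $\ell=0$. Explicitly,

$$\begin{aligned}10q_A&=D_T(S+1)(2S+3)+D_r\frac{S-1}{2S+1}\big[3S^2-3S-3-4r(r+1)\big],\\10q_B&=D_T\,S(2S-1)+D_r\frac{S+2}{2S+1}\big[3S^2+9S+3-4r(r+1)\big].\end{aligned}\tag{10}$$

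Now form a chain in which two kinds of triangle, possibly identical, alternate. Primes refer to the next triangle. Couple neighbors by

$$a_1\,\vec T\cdot\vec r_L{}'+a_2\,\vec r_R\cdot\vec T'+a_0\,\vec r_R\cdot\vec r_L{}',\tag{11}$$

with $a_1$ and $a_2$ interchanged on every second bond. The chain is then symmetric under reflection about any middle spin.

**Lemma 3.** *Put $\varrho=|\mu|/c$. Suppose that $q,q'>0$, $\min(\varrho,\varrho')<1$, and $\varrho^2+\varrho'^2>1$. For every $\varepsilon>0$ there are $a_1,a_2>0$ and shifts of the couplings $\vec r_L\cdot\vec r_R$ such that, with*

$$a_0=-\frac{mm'a_1a_2}{q+q'},\tag{12}$$

*the compression of the chain to the ground spaces of* (6) *is $\varepsilon$-Ising. For fixed $\varepsilon$, the constant $K$ is bounded away from zero when $q,q'$ range over a compact subset of $(0,\infty)$.*

*Proof.* By (7), the first two terms of (11) compress to

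$$V=g_0\,\vec M\cdot\vec M'+g_1\,\vec M\cdot\vec Y'-g_2\,\vec Y\cdot\vec M',$$

with $g_1=a_1mc'$, $g_2=a_2m'c$, and $g_0=a_1m\mu'+a_2m'\mu$. Both types have $m\mu\le0$, so $|g_0|=\varrho'|g_1|+\varrho|g_2|$. By hypothesis, $\varrho'\cos\vartheta+\varrho\sin\vartheta$ takes values below and above $1$ on $[0,\pi/2]$. Hence there is a positive ratio $a_1/a_2$ for which

$$g_0^2=g_1^2+g_2^2.\tag{13}$$

Fix this ratio and let $a_1=\lambda$ be small.

The leading term $E=\sum_xq_x(M_x^z)^2$ vanishes on the doublets $\{s,t\}$. On two neighboring doublets,

$$V|ss\rangle=0,\qquad V|ts\rangle=g_1\psi,\qquad V|st\rangle=g_2\psi,\qquad V|tt\rangle=-g_0\big(|t_1t_1\rangle+|t_2t_2\rangle\big),$$

where $\psi=|t_1t_2\rangle-|t_2t_1\rangle$. Thus $V$ excites *both* cells, at an energy cost $q+q'$.

Let $P$ project on the two doublets, and build $W$ from the gates $\exp[-(VP-PV)/(q+q')]$, as in Ref. [16]. The terms of order $\lambda$ in $W^\dagger HW$ are then $(1-P)V(1-P)$.

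At order $\lambda^2$, terms involving two different bonds have zero compression to the doublets, because an outer cell stays excited. A single bond contributes $-PV^2P/(q+q')$. On the doublets, with $Y=Y^z$,

$$\tfrac12PV^2P=g_1^2\Pi+g_2^2\Pi'+(g_0^2-g_1^2-g_2^2)\Pi\Pi'+\tfrac12g_1g_2(XX'+YY').$$

The $\Pi\Pi'$ term vanishes by (13). Choose the shifts to cancel all multiples of $\Pi$, including those from the anisotropy. The $a_0$ term of (11) compresses to $-a_0cc'YY'$, which cancels the $YY'$ term by (12). What remains is

$$-\frac{g_1g_2}{q+q'}XX'=K\big(1-P^+P'^+-P^-P'^-\big)+\text{const},\qquad K=\frac{2|g_1g_2|}{q+q'}\propto\lambda^2 .$$

Set $h_x=q_x(M_x^z)^2/K$. Three kinds of local terms are left:

- The first-order terms are bounded by $C\lambda(1-P)$.
- The second-order terms have zero compression, so (5) applies with $\delta=\lambda^3$.
- The Taylor remainders have norm $O(\lambda^3)$.

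Together they obey $\pm K\phi_x\le C\lambda^3+C\lambda\sum_{y\in B_x}q_y(M_y^z)^2$. Thus the chain is $O(\lambda)$-Ising, with constants uniform on compact sets of $q,q'$. ∎

&nbsp;

Consider first the chiral Haldane phase. The plan is to split a cluster of integer spins into two spins 1/2 and give one to each neighboring cell, as in a valence-bond state [17]. Successively weaker bonds then combine the spins of each cell into one triangle, as in strong-bond decimation [18].

Let $n\ge3$ be odd and $p=8n+4$. Half a period consists of a *joint* on the sites $-2,-1,0$ and a block on the sites $1,\dots,4n-1$. The bonds are described from strongest to weakest. Each bond in the left half of the block has a mirror image about the site $2n$.

The joint is a type B triangle with $r=S$. Denote its constants by $\mu_0,c_0,q_0$. Its ground space is that of two spins 1/2, $\vec\sigma=(\vec M+\vec Y)/2$ and $\vec\tau=(\vec M-\vec Y)/2$. With $\nu=2(\mu_0+c_0)/S>0$, Eq. (7) gives

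$$\vec S_0+\nu\vec S_{-1}\to-2c_0\vec\sigma,\qquad\vec S_{-2}+\nu\vec S_{-1}\to-2c_0\vec\tau,\qquad\vec S_0\to(\mu_0-c_0)\vec\sigma+(\mu_0+c_0)\vec\tau.\tag{14}$$

Assign $\vec\sigma$ to the block on its right and $\vec\tau$ to the block on its left.

To make this division a tensor product, let $\mathcal E$ be the excited subspace of the joint. Embed the joint in $\mathbb C^2\otimes\mathbb C^2\otimes\mathcal F$, where $\mathcal F=\mathbb C|0\rangle\oplus\mathcal E$. A ground vector $v$ is sent to $v\otimes|0\rangle$, and $e\in\mathcal E$ to $(\text{singlet})\otimes e$. This isometry commutes with rotations and $\Theta$. The excitation energy of the joint acts on $\mathcal F$ alone, and all other terms are extended by zero.

A cell now consists of a block, its two spins 1/2, and the factor $\mathcal F$ of the joint on its right. The enlarged Hamiltonian commutes with the projector on the physical subspace of each joint. I check below that its two lowest states are physical.

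The odd sites produce the end spins. By (14), the antiferromagnetic coupling $(\vec S_0+\nu\vec S_{-1})\cdot\vec S_1$ binds $\vec\sigma$ and $\vec S_1$ into a spin $S+\frac12$. They compress to that spin with weights $1/(2S+1)$ and $2S/(2S+1)$. The bond $(1,3)$ binds this spin and $\vec S_3$ into a spin 1/2, with weights $(2S+3)/3$ and $-2S/3$. Since the last weight is negative, the bond $(3,5)$ again produces a spin $S+\frac12$.

Continuing to the site $2n-1$ gives a spin $\vec r_L$ of size $S+\frac12$, with

$$\vec\sigma\to\zeta\,\vec r_L,\qquad\zeta=\frac1{2S+1}\Big(\frac{2S+3}{6S+3}\Big)^{(n-1)/2},\qquad\vec S_{2k-1}\to w_{2k-1}\vec r_L\quad(1\le k\le n).$$

Here $w_{2k-1}$ has sign $(-1)^{k-1}$, and $w_1=2S\zeta$. The anisotropy of every site but the last compresses to a constant on an intermediate spin 1/2. The last site gives $D_r=\chi(S,\frac12;S+\frac12)=(2S-1)/(2S+1)$. The mirror construction gives $\vec r_R$.

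The even sites produce the middle spin. Start from $\vec S_{2n}$ and attach the two neighboring even sites by equal antiferromagnetic bonds. This is (6) with $j=0$, whose ground multiplet has $\ell=2S$ and total spin $S$. The old spin has weight $-S/(S+1)$, and each new site has weight $(2S+1)/(2S+2)$.

Repeat this until the sites $2$ and $4n-2$ are included, and call the resulting spin $\vec T$. Then $\vec S_{2k}\to w_{2k}\vec T$ for $1\le k\le n$, where $w_{2k}$ has sign $(-1)^{k-1}$ and $w_2\ge3/4$. By the formula for $\chi$, each step changes the anisotropy by

$$D_T\mapsto\frac{S(2S-1)}{(S+1)(2S+3)}D_T+\frac{(4S^2-1)(4S+3)}{(4S-1)(S+1)(2S+3)} .$$

Hence $D_T\ge3/10$, and $D_T$ is bounded uniformly in $n$.

The bond $(1,2)$, its mirror image, and the bond $(2n-1,2n+1)$ compress to positive multiples of the three couplings in (6). Use them to make $(\vec r_L,\vec T,\vec r_R)$ a type B triangle with $r=S+\frac12$. Equations (8) and (10) give

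$$q=\frac{S(2S-1)}{10}\Big[D_T-\frac{(S+2)(S-1)}{(2S+1)^2}\Big]\ge\frac{S(2S-1)}{200},\qquad\varrho^2=\frac{(S+2)^2(2S+1)}{4(S+1)^3}\in\big(\tfrac12,1\big).$$

Lemma 3 therefore applies, uniformly in $n$.

It remains to supply the couplings (11). Write $\vec r_R^{\,-}$ for the right end spin of the preceding cell. Then

$$\vec S_0\cdot\vec S_2\to\zeta w_2\big[(\mu_0+c_0)\vec r_R^{\,-}+(\mu_0-c_0)\vec r_L\big]\cdot\vec T,\qquad\vec S_{-2}\cdot\vec S_0\to(S+1)\zeta^2\,\vec r_R^{\,-}\cdot\vec r_L+\text{const}.$$

Positive values of $J_{0,2}$ and its mirror image, alternating from block to block, give $a_1$ and $a_2$. A shift of $J_{1,2}$ removes the extra $\vec r_L\cdot\vec T$ term. A shift of $J_{-2,0}$ gives $a_0$ and cancels the isotropic part of the joint's compressed anisotropy. These shifts, and those of Lemma 3, are made on strong bonds, which stay positive.

The only unwanted term is the rest of the joint's anisotropy,

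$$2q_0\,\tau^z\sigma^z\to2q_0\zeta^2\,(r_R^{-})^z\,r_L^z .\tag{15}$$

Long blocks are used in order to make this term small.

The parameters are now chosen in the following order.

1. Fix a small $\varepsilon$ and apply Lemma 3.
2. Take $n$ so large that (15) has norm below $\varepsilon K$.
3. Restore the strong bonds by Lemma 2, from the triangle up to the joint, with increments $\delta$ summing to at most $\varepsilon$.

The resulting Hamiltonian is $3\varepsilon$-Ising, so Lemma 1 applies.

Let $\pi_x$ now project on the space of the three spins $\vec r_L,\vec T,\vec r_R$. By the proof of Lemma 2, $\pi_x$ commutes with $W$, and $h_x\ge\Lambda_*(1-\pi_x)$ with $\Lambda_*$ as large as desired at fixed $n$. Lemma 1(iii) gives

$$\operatorname{Tr}\mathcal P(1-\pi_x)\le1/\Lambda_*.\tag{16}$$

The projector on the unphysical states of a joint is at most $1-\pi_x$ and commutes with $\mathcal P$. Its trace with $\mathcal P$ is thus an integer below one. Both lowest states are therefore physical, and (a) holds for the original chain.

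Now sum $\kappa_l$ over half a period. The bonds with $1\le l\le2n-1$ compress to $(\vec r_L\times\vec T)_z$ with coefficients $w_{2k-1}w_{2k}$ and $-w_{2k}w_{2k+1}$. All of these are positive, and their sum is $\Gamma\ge w_1w_2\ge\zeta$. The mirror bonds give $\Gamma(\vec T\times\vec r_R)_z$.

The four bonds touching the joint compress to operators of norm $O(\zeta^2)$. This follows from (9) and (14), because $X=-2(\vec\sigma\times\vec\tau)_z$ on the joint and $(\vec\sigma\times\vec S_1)_z=-i[\vec\sigma\cdot\vec S_1,\sigma^z]\to0$. By (9), (16), and Lemma 1(ii),

$$\sum_l\omega_+(\kappa_l)=\Gamma\,\big[2Sc_B+o(1)\big]+O(\zeta^2)+O\big(n\Lambda_*^{-1/2}\big).$$

Here $o(1)\to0$ as $\varepsilon\to0$, uniformly in $n$. With the above order of choices the sum is positive. This proves (b), since $\Theta$ forces $\omega_\pm(\vec S_l)=0$.

For the string correlation, let $l$ and $l'$ be the first sites of the blocks $x$ and $x'$. On physical states,

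$$\sum_{l\le k<l'}S_k^z=Q_x+\dots+Q_{x'-1}-\sigma_x^z+\sigma_{x'}^z .$$

Since $e^{\pm i\pi\sigma^z}=\pm2i\sigma^z$, the string operator has the form (4), with $A$ and $B$ both copies of $2\sigma^zS_1^z$. On the spin 1/2 formed by $\vec\sigma,\vec S_1,\vec S_3$, this operator compresses to the scalar $\frac23\vec\sigma\cdot\vec S_1=S/3$. The string operator is even under $R$, so it has the same expectation in $\omega_+$ and $\omega_-$. Hence

$$\lim_{k\to\infty}C_{\rm str}(l,l+kp)=\frac{S^2}9+o(1)>0 .$$

Finally, a small change of the exchange constants only adds small bounded symmetric terms to $\phi_x$. All the estimates persist, and the unused bonds can be made positive. This proves case (H).

&nbsp;

Next consider the chiral LD phase. Take the sites $(1,2,3)$ as a type A triangle and $(4,5,6)$ as a type B triangle, and repeat with period six. Now $r=S$ and $D_T=D_r=1$. In (11), $a_1$ and $a_2$ are next-nearest-neighbor couplings and $a_0$ is a nearest-neighbor coupling. Since $m_Am_B<0$, Eq. (12) gives $a_0>0$, so every bond is antiferromagnetic.

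Equation (10) gives

$$q_A=\frac{3(S^3+2S^2+5S+2)}{10(2S+1)}>0,\qquad q_B=\frac{3(S^3+S^2+4S+2)}{10(2S+1)}>0,$$

and (8) gives

$$\varrho_A^2=\frac{3(2S+1)}{4S(S+1)}\,\frac{(S-1)^2}{3S+1}<1,\qquad\varrho_B^2=\frac{3(2S+1)}{4S(S+1)}\,\frac{(S+2)^2}{3S+2}.$$

By the Cauchy–Schwarz inequality, $\varrho_A^2+\varrho_B^2\ge(2S+1)^2/[4S(S+1)]>1$. Lemma 3 and one use of Lemma 2 therefore make the chain $\varepsilon$-Ising, with $\varepsilon$ arbitrarily small.

For $S=1$ the construction gives the following couplings, with $\lambda$ small and then $\Lambda$ large:

$$\begin{gathered}J_{12}=J_{23}=J_{45}=J_{56}=\Lambda,\qquad J_{13}=2\Lambda-\tfrac23-\tfrac{50}{81}\lambda^2,\qquad J_{46}=\tfrac12\Lambda+\tfrac4{15}+\tfrac{205}{648}\lambda^2,\\J_{24}=J_{68}=\lambda,\qquad J_{35}=J_{57}=\sqrt{41/8}\;\lambda,\qquad J_{34}=J_{67}=\tfrac5{18}\sqrt{41/8}\;\lambda^2 .\end{gathered}$$

In the product state $|{+}\cdots{+}\rangle$, the bonds between triangles carry no chirality. By (9) and Lemma 1,

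$$\omega_+(\kappa)=\tfrac13\big[(S+1)c_A+Sc_B\big]+o(1)>0 .$$

For $S=1$ the leading value is $(4\sqrt2+\sqrt{10})/18$. This proves (a) and (b).

Every string operator has the form (4) with $\theta=\pi$. The operator $A$ is $S_l^z$ times factors $e^{i\pi S_k^z}$ from the triangle containing $l$. For integer spins these factors are Hermitian and even under $\Theta$. Thus $A\,e^{i\pi(Q_x+\dots+Q_{x'-1})}$ is Hermitian and odd under $\Theta$, and its expectation vanishes.

Take $B=1$ in (4) and let $x'\to\infty$. Since $F'_{\pi,x'}(1)$ is close to $1$, it follows that $F_{\pi,x}(A)=0$. Equation (4) with general $B$ now gives $C_{\rm str}(l,l')=O(e^{-\gamma(l'-l)})$. Openness follows as before, and the theorem is proved. ∎

&nbsp;

In summary, the frustrated antiferromagnetic Heisenberg chain with uniform single-ion anisotropy and periodic exchange has both a chiral Haldane and a chiral LD phase, for every integer spin. The two phases inferred numerically for $S=1$ in Ref. [6] are thus established as stable phases of two-spin isotropic exchange with an easy-plane term. They differ in whether a cut between cells separates a pair of effective spins 1/2.

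The proof needs strongly modulated couplings in narrow ranges, and the period in case (H) has not been optimized. It does not establish these phases for uniform exchange, nor does it treat the gapless chiral phase or the transitions between the phases.

&nbsp;

[1] A. A. Nersesyan, A. O. Gogolin, and F. H. L. Essler, Phys. Rev. Lett. **81**, 910 (1998).

[2] M. Kaburagi, H. Kawamura, and T. Hikihara, cond-mat/9902002; T. Hikihara, M. Kaburagi, H. Kawamura, and T. Tonegawa, cond-mat/9910159.

[3] T. Hikihara, M. Kaburagi, and H. Kawamura, cond-mat/0010283.

[4] A. K. Kolezhuk, cond-mat/0003427.

[5] P. Lecheminant, T. Jolicoeur, and P. Azaria, cond-mat/0007138.

[6] T. Hikihara, cond-mat/0006445; cond-mat/0204020.

[7] Q. Luo, S. Hu, J. Zhao, S. Eggert, and X. Wang, arXiv:2611.34145.

[8] H. Ueda and S. Onoda, arXiv:1308.5747; arXiv:1406.5382; arXiv:2003.00554.

[9] S. Greschner, L. Santos, and T. Vekua, arXiv:1202.5386; M. P. Zaletel, S. A. Parameswaran, A. Rüegg, and E. Altman, arXiv:1308.3237.

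[10] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[11] T. Kennedy and H. Tasaki, Commun. Math. Phys. **147**, 431 (1992).

[12] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[13] C. Borgs and J. Z. Imbrie, Commun. Math. Phys. **123**, 305 (1989).

[14] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[15] A. R. Edmonds, *Angular Momentum in Quantum Mechanics* (Princeton University Press, 1957).

[16] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[17] I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Phys. Rev. Lett. **59**, 799 (1987).

[18] S.-k. Ma, C. Dasgupta, and C.-k. Hu, Phys. Rev. Lett. **43**, 1434 (1979); E. Westerberg, A. Furusaki, M. Sigrist, and P. A. Lee, Phys. Rev. Lett. **75**, 4302 (1995).
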